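# Minimal Poisson matchings by comparison with finite optima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holroyd, Janson and Wästlund proved that all minimal matchings of Poisson processes on the line are perfect, and classified them in the two-colour case. We give short, self-contained proofs of both theorems at full strength. Perfectness follows from one exchange along a finite path and a counting argument. The same exchange proves two-colour perfectness in every dimension, which they left open. For concave costs, existence and uniqueness come together from a zero–one law, with no weak limits.

## 1. Results

Let $R$ (red) and $B$ (blue) be independent Poisson processes of intensity 1 on $\mathbb R^d$. Unless stated otherwise, $d=1$. A *two-colour matching* is a set of disjoint red–blue pairs, called edges. A *one-colour matching* is a set of disjoint pairs from $R$. A matching is *perfect* if it covers every point.

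The *cost* of a finite matching is $\sum f(|x-y|)$, summed over its edges $xy$, where
$$f(s)=s^\gamma\quad(\gamma>0),\qquad f(s)=\log s\quad(\gamma=0),\qquad f(s)=-s^\gamma\quad(\gamma<0).$$
We only compare costs of matchings with equally many edges, and "cheaper" always means strictly cheaper.

For $\gamma=\infty$ (respectively $-\infty$), matchings are compared lexicographically by their decreasing (respectively increasing) lists of edge lengths. Equivalently, one is cheaper at $\pm\infty$ if it is cheaper for all finite $\gamma$ close enough to $\pm\infty$: after common lengths are cancelled, the extreme length dominates. Thus, for every $\gamma$, common edges do not affect a comparison, and shortening an edge makes a matching cheaper.

A matching $M$ is *$\gamma$-minimal* if the following holds for every finite set $S$ made up of pairs of $M$ and unmatched points: no matching of $S$ has more edges than $M|_S$, and none with equally many edges is cheaper.

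On the line, the *span* of an edge with endpoints $x<y$ is $[x,y)$. Two edges *overlap* if their spans meet. They are then *nested* if one span contains the other, and *entwined* otherwise. A 1-minimal matching is *$(1+)$-minimal* if it has no nested edges, and *$(1-)$-minimal* if it has no entwined edges. The conditions $\gamma<1$ and $\gamma>1$ will mean $\gamma\in[-\infty,1)$ and $\gamma\in(1,\infty]$. A matching is *locally finite* if each bounded set meets finitely many spans, and *locally infinite* otherwise.

A *scheme* is a random matching $M$ coupled with $(R,B)$. It is *invariant* if the law of $(R,B,M)$ is translation invariant. It is a *factor* if, in addition, $M$ is a function of $(R,B)$.

The following are the main results, Theorems 1 and 2, of Holroyd, Janson and Wästlund [HJW].

**Theorem A (perfectness).** *Fix $\gamma\in[-\infty,\infty]\cup\{1-,1+\}$. Almost surely, every $\gamma$-minimal one-colour or two-colour matching on $\mathbb R$ is perfect.*

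**Theorem B (classification).** *Fix $\gamma$. Almost surely, the $\gamma$-minimal two-colour matchings on $\mathbb R$ are as follows.*

1. *For $\gamma>1$ or $\gamma=1+$, they form a family $(M^k)_{k\in\mathbb Z}$ of locally finite matchings, the same for all such $\gamma$. There is no invariant minimal scheme.*
2. *For $\gamma=1$, there are uncountably many, and there are uncountably many minimal factor schemes.*
3. *For $\gamma=1-$, they are a family $(M_k)_{k\in\mathbb Z}$ of locally finite matchings and two locally infinite matchings $M_{\pm\infty}$. The minimal factor schemes are exactly $M_{\pm\infty}$, and the invariant minimal schemes are exactly their mixtures.*
4. *For $\gamma<1$, there is exactly one. It is locally infinite and a factor.*

### Previous work and what is new

The simplest proofs I know of are the original ones. Angel and Gadhiwala [AG] recently extended the theory to asymmetric costs, reusing the original perfectness proof. The present proof differs as follows.

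| Step | In [HJW] | Here |
|---|---|---|
| Perfectness | An infinite alternating path with bounded steps, ergodicity and long gaps; separate treatments of $\gamma=\pm\infty$ | One finite exchange and a count, for all $\gamma$ |
| Existence for $\gamma<1$ | Random tilings, tightness, weak limits, Skorokhod coupling, ergodic decomposition and mass transport | Finite optima are eventually constant at each point |
| Isolated blocks, for uniqueness | Hitting-time asymptotics, conditioned walks, Donsker's theorem and the arcsine law | The central limit theorem and a zero–one law |

We import no theorem about matchings. Besides the tools in the last column, we use only the maximal inequalities of Doob and Kolmogorov, recurrence of simple random walk, ergodicity of Poisson processes, and the fact that a nonzero real-analytic function on a connected open set has a null zero set.

The new perfectness argument also answers the two-colour case of a question left open in [HJW]. To my knowledge this result is new for $d\ge2$ and $\gamma>-\infty$. The case $\gamma=-\infty$ is in [HPPS].

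**Theorem C.** *Fix $d\ge1$ and $\gamma\in[-\infty,\infty]$. Almost surely, every $\gamma$-minimal two-colour matching on $\mathbb R^d$ is perfect.*

Sections 2–5 prove Theorems A–C. Section 6 is a supplement that recovers the comparison and tail theorems [HJW, Theorems 3 and 4]. We do not treat their Theorems 5–7, on the finer one-colour theory and on existence in higher dimensions.

**Credit.** From [HJW] I keep, and reprove, the absence of ties, the two-edge comparisons, levels, quasistability, and the use of isolated blocks for uniqueness. Parts 1–3 of Theorem B were already elementary there, and I use the same explicit matchings. The non-crossing rule for concave costs appears in [M], and the flux argument and Lemma 4 go back to [H]. Lemma 2 adapts the classical alternating-path proof that optimal assignments are nested (see [BCR]).

## 2. Preliminaries

Let $W:\mathbb R\to\mathbb Z$ be the right-continuous step function with $W(0)=0$ that jumps by $+1$ at red points and by $-1$ at blue points. Its two halves are independent continuous-time simple random walks, and $\mathbb EW(t)^2=2|t|$.

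The *level* $\Lambda_j$ is the set of points where $W$ jumps between $j$ and $j+1$. The levels partition $R\cup B$, and colours alternate along each level. By recurrence, each level is almost surely unbounded in both directions. Let $D_t$ be the number of levels that meet $(0,t]$. Doob's inequality gives
$$\mathbb E D_t\le 2\,\mathbb E\max_{[0,t]}|W|\le 4\sqrt{2t}.\tag{1}$$

**Lemma 1 (no ties).** *Fix $\gamma\in[-\infty,\infty]$. Almost surely:*

*(a) in any dimension, no two finite matchings that cover different sets of points are tied;*

*(b) if $d=1$ and $\gamma\ne1$, no two distinct finite matchings are tied.*

*Proof.* A tie at $\pm\infty$ means equal lists of lengths, and so is also a tie at $\gamma=0$. We may therefore assume that $\gamma$ is finite. Given their number, the points in a large cube are independent and uniform. So it suffices to fix two matchings of the labels $1,\dots,n$ and show that their cost difference $\Delta(x_1,\dots,x_n)$ is nonzero almost everywhere.

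(a) Suppose only one of the matchings covers $i$. As a function of $x_i$, we have $\Delta=\pm f(|x_i-x_j|)+\text{const}$, which vanishes on at most a sphere.

(b) The function $\Delta$ is real-analytic on each region where the order of the $x_i$ is fixed. If $ij$ is an edge of only one matching, then $\partial_i\partial_j\Delta=\pm f''(|x_i-x_j|)\neq0$. So $\Delta$ is not identically zero on any region, and its zero set is null. ∎

## 3. Perfectness

Since $(1\pm)$-minimal matchings are 1-minimal, we may take $\gamma\in[-\infty,\infty]$.

Call a point $u$ *replaceable* if, for every finite matching $N$ covering $u$, there is a cheaper matching that covers the same points except that $u$ is replaced by a new point. With two colours, the new point necessarily has the colour of $u$.

Let $U$ be the set of replaceable points. Its definition involves only countably many comparisons and commutes with translations, so $U$ is a stationary point process.

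**Lemma 2.** *In any dimension, with one or two colours, almost surely every point left unmatched by some minimal matching is replaceable.*

*Proof.* Let $M$ be minimal and leave $u$ unmatched. Every possible partner of $u$ is covered by $M$, since otherwise we could add an edge.

Let $N$ be a finite matching covering $u$. Starting at $u$, follow edges of $N$ and $M$ alternately for as long as possible. No point is revisited, because $u$ has no $M$-edge. The path ends, because $N$ is finite. Each $N$-edge leads to a possible partner of $u$, so it is followed by an $M$-edge. Hence the path has equally many edges of each kind, and ends at a point $z$ not covered by $N$.

The points of the path consist of pairs of $M$ and the unmatched point $u$. By minimality of $M$, the $N$-edges of the path are together no cheaper than its $M$-edges. By Lemma 1(a), the $M$-edges are therefore cheaper. Substituting them for the $N$-edges makes $N$ cheaper and replaces $u$ by $z$. ∎

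It remains to show that $U$ is almost surely empty.

**Proof of Theorem A.** Let $u<v$ be replaceable points of the same colour. We claim that *the points in $[u,v)$ have no perfect matching.*

Suppose they have one. Let $T$ be the set of points in $(u,v)$, and let $N$ be cheapest among all perfect matchings of $T\cup\{u\}$ or of $T\cup\{v\}$. Since $u$ and $v$ are both replaceable, some set $T\cup\{z\}$ with $z\notin T$ has a perfect matching cheaper than $N$. Either $z\le u$ or $z\ge v$, while the partner of $z$ lies in $(u,v)$. Replacing $z$ by $u$ or $v$, respectively, does not lengthen its edge. This contradicts the choice of $N$ and proves the claim.

With one colour, number the points consecutively. By the claim, $U$ has at most one point of each parity, so $|U|\le2$.

With two colours, if $u<v$ have the same colour and level, then $[u,v)$ contains equally many red and blue points. By the claim, $U$ has at most one point of each colour in each level, so $|U\cap(0,t]|\le2D_t$.

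In both cases $\mathbb E|U\cap(0,t]|=O(\sqrt t)$ as $t\to\infty$, using (1). By stationarity this expectation is proportional to $t$, so it is zero. ∎

**Proof of Theorem C.** By symmetry it suffices to treat $U_R=U\cap R$. Suppose it has intensity $\lambda>0$. By ergodicity it is then almost surely nonempty. Let $B_\rho$ be the set of blue points within distance $\rho$ of $U_R$. By monotone convergence, its intensity $\beta_\rho$ tends to 1 as $\rho\to\infty$.

Let $N$ be a cheapest matching whose set of blue endpoints is exactly $B_\rho\cap[0,t]^d$. It exists because, if this set has $n$ points, each of them need only consider its $n$ nearest red points.

By the definition of replaceability, $N$ covers no point of $U_R$. Hence every edge of $N$ has length at most $\rho$: the blue end of a longer edge could be rematched to a closer, unused point of $U_R$. Thus $N$ injects $B_\rho\cap[0,t]^d$ into $(R\setminus U_R)\cap[-\rho,t+\rho]^d$. Taking expectations gives
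$$\beta_\rho\, t^d\le(1-\lambda)(t+2\rho)^d.$$
Letting $t\to\infty$ and then $\rho\to\infty$ gives $1\le1-\lambda$, a contradiction. ∎

## 4. Theorem B, parts 1–3

From now on, $d=1$ and there are two colours. An edge *points* from its red end to its blue end. A matching is *coherent* if overlapping edges always point the same way.

The *flux* $F(x)$ of a locally finite matching is the number of rightward edges spanning $x$ minus the number of leftward ones. It jumps by $+1$ at each red endpoint and by $-1$ at each blue endpoint. So a locally finite perfect matching of $R$ and $B$ has
$$F=W-k\quad\text{for some }k\in\mathbb Z.\tag{2}$$

**Lemma 3.** *For any disjoint, locally finite red and blue sets:*

*(a) if $\gamma<1$, minimal matchings have no entwined edges;*

*(b) if $\gamma\in[1,\infty]$, minimal matchings are coherent, and if $\gamma>1$ they have no nested edges;*

*(c) every coherent perfect matching is 1-minimal.*

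*Proof.* For (a) and (b), take two overlapping edges, and let $p,q,s$ be the successive gaps between their four endpoints. Their lengths are $(p+q,\,q+s)$ if they are entwined, and $(p+q+s,\,q)$ if they are nested. By strict concavity or convexity, the nested lengths are cheaper for $\gamma<1$ and the entwined lengths are cheaper for $\gamma>1$. These comparisons pass to $\gamma=\pm\infty$. At $\gamma=1$ there is a tie.

Now exchange the two blue endpoints. If the edges point the same way, this turns nested into entwined and vice versa. If they point opposite ways, it gives lengths $(p,s)$. These are always cheaper than the entwined lengths, and hence cheaper than the nested ones when $\gamma\ge1$. This proves (a) and (b).

For (c), all perfect matchings of a given finite set have the same flux $F$. The total length of any of them is the integral over $x$ of the number of edges spanning $x$. This is at least $\int|F|$, with equality for a coherent matching. Apply this to each finite set of edges. ∎

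**Lemma 4.** *Every invariant perfect scheme is almost surely locally infinite.*

*Proof.* Suppose the event $A$ of local finiteness has probability $p>0$. Choose $K$ with $\mathbb P(A,\,|F(0)|>K)\le p/3$. By invariance, the same bound holds for $F(t)$. On $A$ we have $W(t)=F(t)-F(0)$. So $\mathbb P(|W(t)|\le2K)\ge p/3$ for every $t$, contradicting the central limit theorem. ∎

**Proof of part 1.** By Lemma 3(b), any two edges of a minimal matching either have disjoint spans, or are entwined and point the same way. In both cases their red ends are in the same order as their blue ends. By Theorem A, a minimal matching is therefore an increasing bijection $R\to B$. If $(r_i)$ and $(b_i)$ list the points in increasing order, it is one of
$$M^k=\{r_{i+k}b_i:i\in\mathbb Z\},\qquad k\in\mathbb Z.$$

Conversely, let $\gamma>1$ and take finitely many edges of $M^k$. A cheapest perfect matching of their endpoints preserves order, as above, so it consists of the given edges. Hence $M^k$ is $\gamma$-minimal. By Lemma 3(b,c) it is then also $(1+)$-minimal.

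Each $M^k$ is locally finite, since $r_{i+k}$ and $b_i$ both tend to $\pm\infty$ as $i\to\pm\infty$. Lemma 4 rules out invariant schemes. ∎

**Proof of part 3.** Let $m_j^+$ match each red point of $\Lambda_j$ to the next point of $\Lambda_j$. Its edges point right, and their spans are the components of $\{W>j\}$. Let $m_j^-$ match each blue point of $\Lambda_j$ to the next point of $\Lambda_j$. Its edges point left, and their spans are the components of $\{W\le j\}$. For $k\in\mathbb Z\cup\{\pm\infty\}$, put
$$M_k=\bigcup_{j\ge k}m_j^+\ \cup\ \bigcup_{j<k}m_j^-.$$

The sets $\{W>j\}$ with $j\ge k$ form a chain under inclusion. So do the sets $\{W\le j\}$ with $j<k$, and sets from different chains are disjoint. Hence $M_k$ is coherent and has no entwined edges, so it is $(1-)$-minimal by Lemma 3(c). Exactly $|W(x)-k|$ edges span $x$, so $M_k$ is locally finite if and only if $k$ is finite.

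Conversely, let $M$ be $(1-)$-minimal. It is perfect by Theorem A, and coherent. We claim that, for some $k$, the edge at a point of $\Lambda_j$ points right exactly when $j\ge k$.

* If $M$ is locally infinite, every bounded interval lies in the span of some edge. By coherence all edges point the same way, and we take $k=-\infty$ or $k=\infty$.
* Otherwise take $k$ from (2). By coherence, $F\ge1$ on rightward spans and $F\le-1$ on leftward spans. On the two sides of a point of $\Lambda_j$, the values of $F$ are $j-k$ and $j-k+1$, and the edge at that point spans one of these sides. This gives the claim.

Thus $M$ and $M_k$ have the same left endpoints. A perfect matching without entwined edges is determined by its left endpoints, as with brackets: a left endpoint $x$ is matched to the first $y>x$ such that $[x,y]$ contains equally many left and right endpoints. So $M=M_k$.

The matchings $M_{\pm\infty}$ do not change when a constant is added to $W$. Hence they are factors, and their mixtures are invariant. By Lemma 4, any invariant minimal scheme $M$ takes values in $\{M_\infty,M_{-\infty}\}$. The function $\mathbb P(M=M_\infty\mid R,B)$ is translation invariant, hence constant by ergodicity. So $M$ is a mixture, and it is a factor only if the constant is 0 or 1. ∎

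**Proof of part 2.** Almost surely there are infinitely many runs of four consecutive points coloured red, red, blue, blue. They are disjoint, and $M_{-\infty}$ matches each to itself. Exchange the blue partners in any collection of these runs. All edges still point right, so the result is 1-minimal by Lemma 3(c). This gives uncountably many matchings. Exchanging in exactly the runs of diameter less than $s$ gives a different factor scheme for each $s>0$. ∎

## 5. Theorem B, part 4

Fix $\gamma<1$. Write $\ell(x)$ for the length of the edge at $x$, with $\ell(x)=\infty$ if $x$ is unmatched. The next lemma allows bounded intervals and unmatched points. This is what lets one argument give both existence and uniqueness.

**Lemma 5.** *There is $\kappa=\kappa(\gamma)\ge1$ such that, in every minimal matching of the points in an interval $I\subseteq\mathbb R$:*

*(a) partners lie in the same level;*

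*(b) (quasistability) $\min(\ell(r),\ell(b))\le\kappa|r-b|$ for all red $r$ and blue $b$ in $I$.*

*Proof.* (a) A point strictly between the ends of an edge is matched, since otherwise it could replace the endpoint of its own colour and shorten the edge. By Lemma 3(a), its partner also lies between the ends. So equally many red and blue points lie between the ends, which are therefore in the same level.

(b) Put $g=|r-b|$ and suppose $\ell(r),\ell(b)>\kappa g$. If $r$ or $b$ is unmatched, joining $r$ to $b$ adds an edge or shortens one. So both are matched, by distinct edges of lengths $s\le s'$. Join $r$ to $b$, and join their former partners. The new lengths are $g$ and at most $s+s'+g$.

For $\gamma=-\infty$ this is cheaper, since $g<s$. For finite $\gamma$, concavity shows that the change in cost is at most
$$f(g)+f(s+s'+g)-f(s')-f(s)\le f(g)+f(2s+g)-2f(s).$$
By scaling, the right side has the sign of $f(\varepsilon)+f(2+\varepsilon)-2f(1)$, where $\varepsilon=g/s<1/\kappa$. As $\varepsilon\to0$, this tends to $2^\gamma-2<0$ if $0<\gamma<1$, and to $-\infty$ if $\gamma\le0$. For large $\kappa$ this contradicts minimality. ∎

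A *block* is a nonempty finite subset $H$ of a level $\Lambda_j$ that has equally many red and blue points and satisfies
$$\operatorname{dist}(H,\Lambda_j\setminus H)>\kappa\operatorname{diam}H.$$
By Lemma 1(b), $H$ has a unique cheapest perfect matching $m_H$.

**Lemma 6.** *If an interval $I$ contains a block $H$, then every minimal matching of the points in $I$ contains $m_H$.*

*Proof.* Suppose $H$ is not perfectly matched to itself. Since its colours balance, some red point and some blue point of $H$ both have no partner in $H$. By Lemma 5(a), each is unmatched or has its partner in $\Lambda_j\setminus H$. This contradicts Lemma 5(b). So $H$ is matched to itself, and minimality forces $m_H$. ∎

**Lemma 7.** *Almost surely, every point lies in a block. The leftmost point of the block can be required to have either colour.*

*Proof.* Put $a=2\kappa+1$ and $J_t=[-at,-t]\cup[t,at]$. If $W>j$ on $J_t$, then $W$ crosses height $j+\frac12$ equally often in each direction during $(-t,t]$, first downwards. It does not cross that height during $(-at,-t]$ or $(t,at]$. Hence
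$$W>j\text{ on }J_t\quad\Longrightarrow\quad \Lambda_j\cap(-t,t]\text{ is empty or is a block starting with blue.}\tag{3}$$

For every $h>1$,
$$\liminf_{t\to\infty}\ \mathbb P\bigl(W>h\sqrt t\text{ on }[t,ht]\bigr)>0.\tag{4}$$
Indeed, by the central limit theorem, $\mathbb P\bigl(W(t)>h\sqrt t+2\sqrt{ht}\bigr)$ has a positive limit. Independently, by Kolmogorov's inequality, $|W-W(t)|<2\sqrt{ht}$ throughout $[t,ht]$ with probability at least $\frac12$.

The two halves of $W$ are independent. So (4) and the reverse Fatou lemma show that the event
$$\limsup_{n\to\infty}\ n^{-1/2}\min_{J_n}W\ge1$$
has positive probability. Changing the points in a bounded set changes $W$ by a bounded function, so this is a tail event. By Kolmogorov's zero–one law it has probability 1.

Thus, for every $j$, the hypothesis of (3) holds for arbitrarily large $t$. Every point therefore lies in a block starting with blue. By colour symmetry, it also lies in one starting with red. ∎

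**Proof of part 4.** Let $N_n$ be the cheapest of the matchings of the points in $[-n,n]$ that have the largest number of edges. It is a minimal matching of those points.

Given a point $x$, choose a block $H\ni x$. By Lemma 6, $m_H$ is contained in $N_n$ for all large $n$, and also in every minimal matching of the whole line. So the partner of each point in $N_n$ is eventually constant. The limit $M$ is a perfect matching, and no other matching can be minimal. Finally, $M$ is itself minimal, because every finite set of its edges lies in some $N_n$.

As the limit of the $N_n$, the matching $M$ is a measurable function of $(R,B)$. By uniqueness it commutes with translations, so it is a factor. By Lemma 4 it is locally infinite. ∎

This completes the proofs of Theorems A–C. We have also shown that, for $\gamma<1$, the optimal matchings of $[-n,n]$ converge almost surely.

## 6. Supplement: comparisons and tails

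Under the Palm measure $\mathbb P^*$, a red point is added at the origin. Let $X$ be the distance to its partner. A factor is *finitary* with *coding radius* $L<\infty$ if that partner is determined by examining the points in $[-L,L]$. Together with part 1 of Theorem B, the following is [HJW, Theorems 3 and 4].

**Theorem D.** *(a) Let $\gamma<1$, and let $\gamma'<1$ or $\gamma'=1-$. Almost surely, the union of the $\gamma$-minimal matching and any $\gamma'$-minimal matching has only finite components.*

*Now let $M$ be the minimal matching for some $\gamma<1$, or one of $M_{\pm\infty}$. There are $C,\alpha>0$ such that:*

*(b) $\mathbb E^*X^{1/2}=\infty$, and $\mathbb P^*(X>t)<Ct^{-1/2}$ for all $t>0$;*

*(c) $M$ is finitary, with $\mathbb P^*(L>t)<Ct^{-\alpha}$ for all $t>0$.*

*Proof of (a).* If $\gamma'<1$, choose $\kappa$ large enough for both exponents. Then both matchings match every block to itself. If $\gamma'=1-$, note that a block consists of consecutive points of its level $\Lambda_j$. So $m_j^+$ matches it to itself if it starts with red, and $m_j^-$ does so if it starts with blue. In either case, apply Lemma 7. ∎

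*Proof of (b).* The first assertion follows as in [HPPS]. At least $W(t)^+$ red points of $(0,t]$ are matched outside that interval, and the expected number of such points is $\mathbb E^*\min(X,t)$. By the central limit theorem, $t^{-1/2}\,\mathbb E^*\min(X,t)$ therefore does not tend to 0. Since $t^{-1/2}\min(X,t)\le X^{1/2}$, dominated convergence forces $\mathbb E^*X^{1/2}=\infty$.

For the upper bound, call a point $x\in(0,t]$ *long* if $\ell(x)>\kappa t$, taking $\kappa=1$ for $M_{\pm\infty}$. In $M_{\pm\infty}$, only the first and last points of a level in $(0,t]$ can be long.

For $\gamma<1$, each level has at most one long point. Otherwise, let $x<y$ be successive long points of a level. A point of that level between them has its partner between them too. If not, its edge would span $x$ or $y$, hence contain that point's edge by Lemma 3(a), and the point would be long. So an even number of points of the level lie between $x$ and $y$. Then $x$ and $y$ have opposite colours, contradicting Lemma 5(b).

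In all cases, counting long red points and using (1) gives
$$t\,\mathbb P^*(X>\kappa t)\le2\,\mathbb ED_t\le8\sqrt{2t}.\qquad∎$$

*Proof of (c).* For $M_{\pm\infty}$, take $L=X$. Now let $\gamma<1$. Adding a red point at 0 turns the walk into $W+\mathbf 1_{[0,\infty)}\ge W$ and puts the origin in level 0. By (3) and Lemma 6, if $W>0$ on $J_t$, then the partner of the origin is determined by the points in $[-at,at]$.

Put $t_n=(2a)^nt_0$. Say that trial $n\ge0$ *succeeds* if $W>0$ on $J_{2t_n}$, and let $L=t_{n+1}$ for the first successful $n$. Let $\mathcal F_n$ be generated by the points in $[-t_n,t_n]$, so that $\{L>t_n\}\in\mathcal F_n$. Set
$$Z_n=\frac{W(t_n)^2+W(-t_n)^2}{t_n},\qquad q_n=\mathbb P(L>t_n),\qquad z_n=\mathbb E[Z_n;\,L>t_n].$$

Independence of increments gives $\mathbb E[Z_{n+1}\mid\mathcal F_n]\le Z_n/2+4$. On $\{Z_n\le36\}$ we have $W(\pm t_n)\ge-6\sqrt{t_n}$. Apply (4), with $h=2a\ge6$, to the increments beyond $\pm t_n$. For large $t_0$, it shows that on this event trial $n$ succeeds with $\mathcal F_n$-conditional probability at least some fixed $\delta\in(0,\frac12]$. Hence, using Markov's inequality,
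$$q_{n+1}\le q_n-\delta\Bigl(q_n-\frac{z_n}{36}\Bigr),\qquad z_{n+1}\le\frac{z_n}2+4q_n.$$
It follows that $y_n=q_n+\delta z_n/8$ satisfies
$$y_{n+1}\le\Bigl(1-\frac\delta2\Bigr)q_n+\frac{13}{18}\cdot\frac{\delta z_n}8\le\Bigl(1-\frac\delta2\Bigr)y_n.$$
So $q_n$ decays geometrically. Since $t_n$ grows geometrically, this is the required bound. ∎
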